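\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bH{\mathbb H}
\def\bK{\mathbb K}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fn{\mathfrak n}
\def\fp{{\mathfrak p}}
\def\fs{\mathfrak s}
\def\id{\mathrm I}
\newcommand{\RC}{R_{\mathbb C}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
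\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\IM}{Im}

\title{The Rumin complex without dilations\\ and the minimal de Rham complex of a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every real Lie group, we determine the smallest possible ranks of a complex of left-invariant differential operators which is homotopy equivalent to the de Rham complex. We deduce a necessary and sufficient condition for the existence of a Rumin complex, that is, of such a complex with the Lie algebra cohomology as its fibre. The condition holds for all nilpotent Lie groups, whether or not they admit dilations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On contact manifolds \cite{Rumin94} and then on Carnot groups \cite{Rumin99}, M.~Rumin found a small complex of differential operators which can replace the de Rham complex. In the group case its fibre is the cohomology $H^\bullet(\fg)$ of the Lie algebra. V.~Fischer and F.~Tripaldi \cite{FT1} obtained it on every homogeneous nilpotent group by conjugating the exterior derivative: an invertible left-invariant differential operator splits $d$ into the Rumin differential and a copy of the acyclic part of the Chevalley--Eilenberg differential $d_0$. In this paper, we decide on which Lie groups such a splitting exists, and we find the best possible substitute on all the others.

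\smallskip

Our setting is an arbitrary real Lie group $G$ of dimension $n\geq1$. For an irreducible finite-dimensional complex representation $V$ of $\fg$, and for $0\le k\le n-1$, put
\begin{equation}\label{eq_rk}
\rho_k(V):=\frac1{\dim V}\sum_{j=0}^k(-1)^{k-j}\dim H^j(\fg,V),
\qquad
r_k:=\max\Big(1,\ \max_V\,\lceil\rho_k(V)\rceil\Big),
\end{equation}
and put $r_{-1}=r_n=0$. We show that $d$ is conjugate to the direct sum of an algebraic acyclic complex and of a complex of rank $r_{k-1}+r_k$ in degree $k$. No equivalent left-invariant complex is smaller in any degree (Theorem \ref{thm_main}). It follows that $G$ has a Rumin complex exactly when $\rho_k(\bC)=r_k$ for all $k<n$ (Theorem \ref{thm_Rumin}). This is the case for \emph{every} nilpotent group, including those without dilations, such as the characteristically nilpotent ones of \cite{DL}. It is also the case for some groups which are not even solvable.

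The earlier constructions depend on a filtration. This is true of the Bernstein--Gelfand--Gelfand sequences \cite{CSS,CD}, and of the versions of the Rumin complex for filtered manifolds \cite{DH,FT2} and for abstract filtered complexes \cite{GT}. On a filtered Lie group, the fibre they produce is the cohomology of the associated graded Lie algebra, which may be larger than $H^\bullet(\fg)$. A complex with fibre $H^\bullet(\fg)$ on all nilpotent groups was proposed in the preprint \cite{Tri}. The argument there keeps Rumin's formulae and uses the assertion that the partial inverse of $d_0$ does not lower the weights given by the lower central series. We will see in Section \ref{subsec_Engel} that both the assertion and the formulae can fail for a general scalar product. We know of no earlier proof of the nilpotent case.

Our methods come from the module theory of Noetherian rings. Algebraically, Theorem \ref{thm_main} gives the minimal ranks of a free resolution of the trivial $U(\fg)$-module, and \eqref{eq_rk} is analogous to Swan's formula for finite groups \cite{Swan}. The main tool, Proposition \ref{prop_lift}, is modelled on Stafford's theorem that a module of rank at least two over a Weyl algebra has a free summand \cite{Sta78}, and it uses his continuity theorem for ranks \cite{Sta81,Goo}. One step, Proposition \ref{prop_small}, is a statement of the same type as Stafford's cyclicity conjecture for Weyl algebras, recently proved by other means in \cite{AMP}. The finite-dimensional representations of small dimension need a separate argument. For them we move a polynomial map away from a subvariety of codimension two, a device familiar from \cite{Win}. Since the construction involves generic choices, it is not canonical. We claim neither bounds on the orders of the operators nor compatibility with the Hodge star.

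\smallskip

Section \ref{sec_prelim} fixes the notation and introduces an ideal $J$ of $U(\fg)$. In Section \ref{sec_lift} we show that splittings can be lifted from $U(\fg)/J$ to $U(\fg)$, and in Section \ref{sec_modJ} we construct them modulo $J$. The main results are stated and proved in Section \ref{sec_main}. The last section contains examples.

\section{Left-invariant complexes on a Lie group $G$}\label{sec_prelim}

\subsection{Operators as matrices}

Let $G$ be a real Lie group of dimension $n\ge1$. Fix a basis $X_1,\dots,X_n$ of its Lie algebra $\fg$, with dual basis $\theta^1,\dots,\theta^n$. We write $R=U(\fg)$, $\RC$ for its complexification, and $R_{\le m}$ for the elements of order at most $m$. Both $R$ and $\RC$ are Noetherian domains.

By an \emph{operator} we mean a left-invariant differential operator $C^\infty(G)^p\to C^\infty(G)^q$, or equivalently a $q\times p$ matrix over $R$. It is \emph{invertible} if it is so over $R$. Its \emph{constant term} is its image under the augmentation $R\to\bR$, and describes its action on left-invariant sections. On $\Omega^kG=C^\infty(G)\otimes\ext^k\fg^*$, the exterior derivative is the operator
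$$
d^{(k)}=d_0^{(k)}+\sum_{j=1}^nX_j\,\theta^j\wedge .
$$
If we let this matrix act on columns with entries in a $\fg$-module $V$, we obtain the complex which computes $H^\bullet(\fg,V)$. Cartan's formula reads
\begin{equation}\label{eq_Cartan}
d\,\iota_X+\iota_X\,d=X+\cL_X,\qquad X\in\fg,
\end{equation}
where the constant matrix $\cL_X$ is the coadjoint action on $\ext^\bullet\fg^*$.

Any scalar product on $\fg$ gives a transpose $d_0^t$, a partial inverse $d_0^{-1}$, and the decomposition
$$
\Omega^\bullet G=E_0\oplus F_0,\qquad E_0=\ker d_0\cap\ker d_0^t,\qquad F_0=\IM d_0\oplus\IM d_0^t .
$$
The projection onto $E_0$ is $\Pi_0=\id-d_0d_0^{-1}-d_0^{-1}d_0$, and the rank of $E_0^k$ is $b_k:=\dim H^k(\fg)$.

\begin{definition}
A \emph{model} with ranks $c_0,\dots,c_n$ is a complex of operators
$$
0\to C^\infty(G)^{c_0}\xrightarrow{D}C^\infty(G)^{c_1}\xrightarrow{D}\cdots\xrightarrow{D}C^\infty(G)^{c_n}\to0
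$$
which is homotopy equivalent to $(\Omega^\bullet G,d)$, the chain maps and the homotopies being operators.
\end{definition}

A model computes $H^\bullet(\fg,V)$ for every $V$. When $V$ is finite-dimensional, this gives
\begin{equation}\label{eq_rankV}
\rank\big(D^{(k)}\colon V^{c_k}\to V^{c_{k+1}}\big)=\big(s_k-\rho_k(V)\big)\dim V,
\qquad s_k:=\sum_{j\le k}(-1)^{k-j}c_j .
\end{equation}
For the de Rham complex itself, $s_k=\binom{n-1}k$.

\subsection{Finite-dimensional representations}

Let $\fn$ be the bracket of $\fg$ with its solvable radical. Recall from \cite[Chapter 1]{Dix} that $\fn$ acts nilpotently in every finite-dimensional representation, and that $\fg/\fn=\fs\oplus\fa$, with $\fs$ a Levi subalgebra and $\fa$ abelian. Hence the irreducible finite-dimensional complex representations of $\fg$ are the
$$
V_{\lambda,\xi}=V_\lambda\otimes\bC_\xi,\qquad V_\lambda\ \text{an irreducible representation of }\fs,\quad\xi\in\fa_\bC^* .
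$$
The next lemma shows that the maximum in \eqref{eq_rk} involves finitely many of them.

\begin{lemma}\label{lem_finite}
We have $H^\bullet(\fg,V_{\lambda,\xi})\neq0$ for only finitely many pairs $(\lambda,\xi)$, and these satisfy $\dim V_\lambda\le2^n$.
\end{lemma}

\begin{proof}
By \eqref{eq_Cartan}, the action of $\fg$ on the cochains induces zero in cohomology. The action of $\fs$ is semisimple, so non-zero cohomology requires an $\fs$-invariant vector in $\ext^\bullet\fg^*\otimes V_\lambda$. Thus $\dim V_\lambda\le2^n$, which leaves finitely many $\lambda$. Moreover, each $-\xi(X_j)$ must be an eigenvalue of $X_j+\cL_{X_j}$ on $\ext^\bullet\fg^*\otimes V_{\lambda,0}$.
\end{proof}

Let $0\ne\theta\in\fa^*$, viewed as a closed left-invariant $1$-form. Let $\fk=\ker\theta$ and $\theta(X)=1$. We will use Dixmier's exact sequence \cite{Dix55}
\begin{equation}\label{eq_Dixmier}
\cdots\to H^j(\fg,V)\to H^j(\fk,V)\xrightarrow{\ X\ }H^j(\fk,V)\to H^{j+1}(\fg,V)\to\cdots .
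\end{equation}
It implies that
\begin{equation}\label{eq_rhoker}
\rho_k(V)\dim V=\dim\ker\big(X\colon H^k(\fk,V)\to H^k(\fk,V)\big).
\end{equation}

\subsection{Ranks at prime ideals}

Unless otherwise stated, modules are finitely generated left modules, and ideals are two-sided. We view the elements of the left module $R^p$ as rows. If $N\subset R^p$ is a submodule and $v$ is a column, then $Nv$ is a left ideal of $R$.

The letter $\fp$ always denotes a prime ideal of $\RC$. We set $S_\fp=\RC/\fp$, and $Q_\fp$ is its simple Artinian ring of fractions. For an $R$-module $M$ and a subset $N\subset\RC^p$, define
$$
\rk_\fp M:=\frac{\length(Q_\fp\otimes_RM)}{\length Q_\fp},
\qquad
\sigma_\fp(N):=\frac{\length(Q_\fp N)}{\length Q_\fp},
$$
where $Q_\fp N$ is the span of the image of $N$ in $Q_\fp^p$. For submodules $N'\subset N\subset R^p$, we have
\begin{equation}\label{eq_sigma}
\sigma_\fp(N)=p-\rk_\fp(R^p/N),\qquad\sigma_\fp(N')\ge\sigma_\fp(N)-\rk_\fp(N/N').
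\end{equation}
A homomorphism $f$ is \emph{onto at $\fp$} if $\rk_\fp\coker f=0$. We will need the following known facts.

\begin{itemize}
\item[(F1)] A non-zero ideal of $S_\fp$ contains a regular element. If an $S_\fp$-module $M$ is not torsion, then $S_\fp$ embeds in a finite direct sum of copies of $M$. See \cite[Chapters 2 and 3]{MR}.
\item[(F2)] Every $\fp$ is an intersection of primitive ideals. If $\fp$ is primitive, the centre of $Q_\fp$ is $\bC$. See \cite[\S\S3.1, 4.1]{Dix}.
\item[(F3)] In the \emph{patch topology}, the sets $\{\fp'\supset\fp:\fp'\not\supset I\}$, for ideals $I\supsetneq\fp$, form a basis of neighbourhoods of $\fp$. This topology is compact, and $\fp\mapsto\rk_\fp M$ is continuous for each module $M$ \cite{Sta81,Goo}. By (F2), the primitive ideals are dense.
\item[(F4)] For $y_1,\dots,y_e\in\RC$, let $h_y(m)$ be the complex dimension of the span of $\sum_jR_{\le m}y_j$ in $S_\fp$. Then $h_y(m)/h_1(m)\to\sigma_\fp(\{y_1,\dots,y_e\})$ as $m\to\infty$.
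\end{itemize}
To see (F4), consider the coefficient of the Hilbert polynomial of an $S_\fp$-module in the degree equal to the Gelfand--Kirillov dimension of $S_\fp$ \cite[Chapter 8]{MR}. It is additive in short exact sequences, so it vanishes on $S_\fp/S_\fp c$ for $c$ regular, and hence on all torsion modules. It is therefore proportional to the length over $Q_\fp$.

\begin{lemma}\label{lem_prime}
\begin{enumerate}
\item If $\dim S_\fp=\infty$, there is $X\in\fg$ such that $q(X)$ is invertible in $Q_\fp$ for every non-zero complex polynomial $q$.
\item Let $\fp$ be primitive, and let $k_0\subset\bR$ be a field containing the structure constants of $\fg$. There is a field $k_0\subset k_1\subset\bC$, of transcendence degree at most $n$ over $k_0$, such that $\fp$ is spanned by $k_1$-linear combinations of monomials in the $X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C\subset S_\fp\setminus\{0\}$ be a multiplicative set in which any two elements have a common left multiple. Suppose that the elements of $S_\fp$ killed on the left by some member of $\mathcal C$ form a left ideal. This is then a two-sided ideal, finitely generated on the right, so it is killed by a single member of $\mathcal C$. As $S_\fp$ is prime, it is zero. Hence the members of $\mathcal C$ are invertible in $Q_\fp$.

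(1) By the Poincar\'e--Birkhoff--Witt theorem, some $X=X_j$ satisfies $\bC[X]\cap\fp=0$. The $X$-finite vectors of any $\fg$-module form a submodule, so we may take $\mathcal C=\bC[X]\setminus\{0\}$.

(2) Let $S'\subset S_\fp$ be the $k_0$-algebra generated by the $X_j$. It is Noetherian, and it is prime because $\bC S'=S_\fp$. Taking for $\mathcal C$ its set of regular elements, we see that its ring of fractions $Q'$ embeds in $Q_\fp$. The centre $k_1$ of $Q'$ is central in $Q_\fp$, so $k_1\subset\bC$ by (F2). The ring $\bC\otimes_{k_1}Q'$ is simple and therefore embeds in $Q_\fp$. Thus the complex linear relations between the monomials in $S_\fp$ are spanned by relations over $k_1$.

Let $z_1,\dots,z_e\in k_1$ be algebraically independent over $k_0$, and choose a regular $c\in S'$ with all $cz_j\in S'$. The elements $c^mz^\alpha$, $|\alpha|\le m$, are linearly independent over $k_0$. They are polynomials of degree $O(m)$ in the $X_j$ with coefficients in $k_0$. Letting $m\to\infty$ gives $e\le n$.
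\end{proof}

\subsection{The ideal $J$}\label{subsec_J}

Let $\mu(V_\lambda)$ be the largest weight multiplicity of $V_\lambda$. It is at most the mean of the absolute value of the character over a compact maximal torus. By Weyl's formula, the character is bounded independently of $\lambda$ at each regular point. Dominated convergence then gives $\mu(V_\lambda)/\dim V_\lambda\to0$ as $\dim V_\lambda\to\infty$.

Set $\eta:=1/(2n+4)$. Let $\Lambda$ be the finite set of those $\lambda$ on which the Casimir element of $\fs$ is at most $\kappa$. We fix $\kappa\geq0$ so large that
\begin{equation}\label{eq_Lambda}
\dim V_\lambda>2^n\quad\text{and}\quad n\,\mu(V_\lambda)\le\eta\dim V_\lambda\qquad\text{for all }\lambda\notin\Lambda .
\end{equation}
Let $B_0$ be the quotient of $U(\fs)$ by the common annihilator of the $V_\lambda$, $\lambda\in\Lambda$. Since $\Lambda$ is stable under complex conjugation, $B_0$ is a semisimple real algebra with complexification $\prod_{\lambda\in\Lambda}\operatorname{End}V_\lambda$. Let $A=U(\fa)$, the ring of real polynomials on $\fa^*$. We define
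$$
B:=B_0\otimes A,\qquad J:=\ker(R\to B).
$$

\begin{lemma}\label{lem_rows}
The module $N^{(k)}$ generated by the rows of $d^{(k)}$ satisfies $\sigma_\fp(N^{(k)})=\binom{n-1}k$ for every $\fp\not\supset J$.
\end{lemma}

\begin{proof}
It suffices to show that $d$ is contractible over $Q_\fp$. If $\dim S_\fp=\infty$, take $X$ as in Lemma \ref{lem_prime}. Triangularising $\cL_X$, we see that the right-hand side of \eqref{eq_Cartan} is invertible over $Q_\fp$. If $\dim S_\fp<\infty$, then $Q_\fp=\operatorname{End}V_{\lambda,\xi}$ with $\lambda\notin\Lambda$, and Lemma \ref{lem_finite} applies.
\end{proof}

\section{Lifting from $R/J$ to $R$}\label{sec_lift}

This section is devoted to the following statement. It takes the place of the finite Neumann series which are available on homogeneous groups.

\begin{proposition}\label{prop_lift}
Let $N_1,\dots,N_m\subset R^p$ be submodules with $\sigma_\fp(N_j)\ge2$ for all $\fp\not\supset J$. Let $v_0$ be a column with $N_jv_0+J=R$ for all $j$. Then there is a column $v\equiv v_0\pmod J$ with $N_jv=R$ for all $j$.
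\end{proposition}

\subsection{A first reduction}

An ideal $I$ of $\RC$ is generated on the right by a finite-dimensional $\operatorname{ad}\fg$-stable subspace $W$. For every module $M$ we thus have a surjection of $\fg$-modules
\begin{equation}\label{eq_WM}
W\otimes_\bR M\longrightarrow I\otimes_RM .
\end{equation}

We will prove the statement of Proposition \ref{prop_lift} for every Lie algebra $\fg$ of dimension at most $n$, and for every ideal $J$ of its enveloping algebra with the following two properties.
\begin{itemize}
\item[(J1)] For each ideal $I$ of $\RC$, some power of $J$ kills the left module $I/IJ$.
\item[(J2)] For each irreducible finite-dimensional complex $V$ with $JV\ne0$, there is $X\in\fg_\bC$ such that $\dim\ker q(X)|_V\le\eta\dim V$ for all non-zero polynomials $q$ of degree at most $n$.
\end{itemize}

Let us check that this suffices. First consider $\fs\oplus\fa$ with the ideal $\bar J=\ker(U(\fs\oplus\fa)\to B)$. By \eqref{eq_WM}, the module $I/I\bar J$ is a sum of finite-dimensional $\fs$-modules. The ideal $\bar J$ contains a polynomial in the Casimir element whose roots are at most $\kappa$. This polynomial is central, so it kills $I/I\bar J$. Hence only the $V_\lambda$ with $\lambda\in\Lambda$ occur, and (J1) holds. Property (J2) follows from \eqref{eq_Lambda}, with $X$ an element of a Cartan subalgebra of $\fs_\bC$ which separates the weights.

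Next consider $\fg$ with the ideal $R\fn$. Here (J1) follows from \eqref{eq_WM}, because $\fn$ acts nilpotently on $W$, and (J2) is vacuous. Lifting from $B$ to $U(\fs\oplus\fa)=R/R\fn$, and then to $R$, gives Proposition \ref{prop_lift}.

For the rest of this section, $J$ denotes any ideal satisfying (J1) and (J2).

\subsection{Pencils of homomorphisms}

We say ``almost all $t$'' for all but finitely many $t\in\bR$.

\begin{lemma}\label{lem_pencil}
Let $\cS$ be a class of modules over a real algebra, closed under submodules, quotients and extensions. Let $\ell\colon\cS\to\bN_0$ be additive in short exact sequences. Let $f,g\colon N\to M$ satisfy $M/g(\ker f)\in\cS$. Then, for almost all $t$, the module $\coker(f+tg)$ is a quotient of $M/g(\ker f)$, and
$$
\ell\big(\coker(f+tg)\big)\le\ell\big(M/(f(N)+g(\ker f))\big).
$$
\end{lemma}

\begin{proof}
For $t\ne0$, the image of $f+tg$ contains $g(\ker f)$. Replace $M$ by $M/g(\ker f)$, and then $N$ by its image under $(f,g)$ in $M\oplus M$. Now $M,N\in\cS$, and we must show that $\ell(\ker(f+tg))\le\ell(\ker f)$ for almost all $t$.

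Suppose that this fails for distinct $t_1,\dots,t_e$. The Vandermonde map
$$
\bigoplus_{j=1}^e\ker(f+t_jg)\to N^e,\qquad(x_j)\mapsto(y_0,\dots,y_{e-1}),\quad y_s=\sum_jt_j^sx_j,
$$
is injective, and its image satisfies $fy_s=-gy_{s+1}$ for $s<e-1$. These equations determine $y_s$ from $y_{s+1}$ up to $\ker f$. Therefore $e(\ell(\ker f)+1)\le\ell(N)+(e-1)\ell(\ker f)$, and $e\le\ell(N)$.
\end{proof}

\begin{remark}\label{rem_pencil}
Apply the lemma to the length over $Q_\fp$. If one member of a pencil $f+tg$ is onto at $\fp$, then almost all are. Now consider finitely many conditions of the form ``$f_b$ is onto at $\fp$'', where the maps $f_b$ depend affinely on a common parameter $b$. If each condition can be satisfied, then all can be satisfied at once: join solutions by lines, one condition at a time.
\end{remark}

\begin{lemma}\label{lem_local}
Let $N\subset R^p$ be a submodule, $K$ and $T$ left ideals, and $f\colon N\to R/K$ a homomorphism. Assume that $\sigma_\fp(N)\ge\rk_\fp(R/K)$ and $\rk_\fp(R/T)=0$. Then there is a column $b$ with entries in $T$ such that $x\mapsto f(x)+xb$ is onto at $\fp$.
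\end{lemma}

\begin{proof}
Choose $b$ so that the image of $Q_\fp N\to Q_\fp/Q_\fp K$, $x\mapsto xb$, has maximal length. If this map is not onto, its kernel contains some $x$ with a non-zero coordinate $x_j$. By (F1) we have $Q_\fp x_jR=Q_\fp$, so $Q_\fp x_jT=Q_\fp T=Q_\fp$. Hence $xb'$ lies outside the image for some column $b'$ with entries in $T$. By Lemma \ref{lem_pencil}, some $b+tb'$ has a longer image, a contradiction.

Thus $x\mapsto xb$ is onto at $\fp$. By Remark \ref{rem_pencil}, so is $x\mapsto f(x)+t^{-1}xb$ for almost all $t$.
\end{proof}

\subsection{General position at all primes}

\begin{lemma}\label{lem_generic}
Let $J'\subset J$ be an ideal, $N_1,\dots,N_m\subset R^p$ submodules, and $v_1$ a column. There is a column $v\equiv v_1\pmod{J'}$ such that
$$
\rk_\fp(R/N_jv)<2\eta\qquad\text{whenever }\fp\not\supset J'\text{ and }\sigma_\fp(N_j)\ge1 .
$$
\end{lemma}

\begin{proof}
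The set $\{\fp\not\supset J'\}$ is open and closed in the patch topology, since $\rk_\fp(R/J')$ is $0$ on it and $1$ elsewhere. So the primes in the statement form a compact set for each $j$. By Lemma \ref{lem_local} and (F3), there are finitely many non-zero columns $w_\alpha$, with entries in $J'$, such that each pair $(j,\fp)$ in the statement satisfies $\sigma_\fp(N_jw_\alpha)>1-\eta$ for some $\alpha$.

Let $W=\sum_\alpha w_\alpha R_{\le n}$, a finite-dimensional space of columns. Choose a finitely generated field $k_0\subset\bR$ over which $\fg$, $v_1$, generators of the $N_j$ and a basis of $W$ are defined. Take $w\in W$ with coordinates algebraically independent over $k_0$, and set $v=v_1+w$. It is enough to prove that
\begin{equation}\label{eq_generic}
\sigma_\fp(N_jv)\ge\sigma_\fp(N_jw_\alpha)-\eta\qquad\text{for all }j,\ \alpha\text{ and }\fp\not\supset J' .
\end{equation}
By (F3) we may assume that $\fp$ is primitive. By Lemma \ref{lem_prime}(1) or (J2), there is a non-zero $X\in\fg_\bC$ such that, for every $q\ne0$ of degree at most $n$, right multiplication by $q(X)$ on $Q_\fp$ has a kernel of length at most $\eta\length Q_\fp$.

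Let $k_1$ be given by Lemma \ref{lem_prime}(2). Let $Y\subset\bC\oplus W_\bC$ be the zero set of the homogeneous polynomials over $k_1$ which vanish at $(1,w)$. This cone has codimension at most $n$. It therefore meets the $(n+1)$-dimensional space $\{(0,w_\alpha q(X)):\deg q\le n\}$ at a point with $q\neq0$.

Let $x_1,\dots,x_e$ be the chosen generators of $N_j$. For $(t,w')\in\bC\oplus W_\bC$ and $\nu\geq0$, consider the linear map
$$
(\bC\otimes R_{\le \nu})^e\to S_\fp,\qquad(y_s)\mapsto\sum_sy_s\,x_s\,(tv_1+w').
$$
In bases of monomials, its minors are homogeneous polynomials in $(t,w')$ with coefficients in $k_1$. Its rank at any point of $Y$ is thus at most its rank at $(1,w)$. Letting $\nu\to\infty$ and using (F4), we obtain
$$
\sigma_\fp(N_jv)\ge\sigma_\fp\big(N_jw_\alpha q(X)\big)\ge\sigma_\fp(N_jw_\alpha)-\eta .
$$
This is \eqref{eq_generic}.
\end{proof}

\subsection{The classes $\cF_i$}

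For $0\le i\le n+1$, let $\cF_i$ be the class of modules having a finite filtration in which each factor either is killed by $J$ or has Gelfand--Kirillov dimension less than $i$. It is closed under submodules, quotients and extensions. Every module lies in $\cF_{n+1}$, and $\cF_0$ consists of the modules killed by a power of $J$. We regard $\RC$-modules as $R$-modules, and set
$$
\cX_i:=\{\fp:S_\fp\notin\cF_i\},\qquad\text{so that}\qquad\{\fp\not\supset J\}=\cX_0\supset\cX_1\supset\dots\supset\cX_{n+1}=\emptyset .
$$
We also put $\cX_{n+2}=\emptyset$.

Since multiplicities are additive, a module in $\cF_{i+1}$ has finite length in the quotient category $\cF_{i+1}/\cF_i$. This length is an additive function $\ell_i\colon\cF_{i+1}\to\bN_0$ which vanishes exactly on $\cF_i$.

\begin{lemma}\label{lem_F}
Let $0\le i\le n$.
\begin{enumerate}
\item If $M\in\cF_i$ and $I$ is an ideal of $R$ or of $\RC$, then $I\otimes_RM\in\cF_i$.
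\item If $M/M'\in\cF_i$ and $\fp\in\cX_i$, then $\rk_\fp M'=\rk_\fp M$.
\item If $M\in\cF_{i+1}$, then $\rk_\fp M>0$ for only finitely many $\fp\in\cX_i$, and none of these is in $\cX_{i+1}$.
\item Let $I$ be an ideal of $R$ contained in no $\fp\in\cX_{i+1}$. If $\rk_\fp M=0$ for all $\fp\in\cX_i$, then $M/IM\in\cF_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may complexify $I$. By right exactness, it suffices to treat the two kinds of factors. For these we use (J1) and \eqref{eq_WM} respectively, recalling that tensoring with $W$ does not increase the Gelfand--Kirillov dimension.

For the other parts we need two observations on an $S_\fp$-module $M$.
\begin{itemize}
\item[(a)] If $\fp\in\cX_i$ and $M\in\cF_i$, then $M$ is torsion. This follows from (F1).
\item[(b)] If $\fp\notin\cX_{i+1}$ and $M$ is torsion, then $M\in\cF_i$. Indeed, $\ell_i(S_\fp/S_\fp c)=0$ for $c$ regular.
\end{itemize}

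(2) Put $M''=M/M'$. The $S_\fp$-modules $S_\fp\otimes_RM''$ and $\operatorname{Tor}_1^R(S_\fp,M'')\subset\fp\otimes_RM''$ lie in $\cF_i$, so they are torsion by (a). As $Q_\fp$ is flat over $S_\fp$, we get $Q_\fp\otimes_R M'\cong Q_\fp\otimes_R M$.

(3) Let $\fp_1,\dots,\fp_e\in\cX_i$ be distinct, with $\rk_{\fp_j}M>0$. By (2) they lie outside $\cX_{i+1}$, and by (b) none contains another. So $I_j=\fp_{j-1}\cdots\fp_1$ is not contained in $\fp_j$. The $S_{\fp_j}$-module $I_jM_\bC/I_{j+1}M_\bC$ maps onto $I_j(M_\bC/\fp_jM_\bC)$, which is not torsion. By (a) it is not in $\cF_i$. Hence $e\le\ell_i(M_\bC)$.

(4) The ideal $I_\bC$ contains a product $\fp_1\cdots\fp_e$ of primes which contain $I$. Each $M_\bC/\fp_jM_\bC$ is in $\cF_i$: this is clear if $\fp_j\notin\cX_i$, and follows from (b) otherwise. The successive quotients of the modules $\fp_1\cdots\fp_jM_\bC$ are images of $\fp_1\cdots\fp_{j-1}\otimes_R(M_\bC/\fp_jM_\bC)$, so we conclude by (1).
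\end{proof}

\subsection{Homomorphisms with a small target}

We consider triples $(N,K,f)$, where $N$ and $K$ are left ideals of $R$ and $f\colon N\to R/K$ is a homomorphism. For $b\in R$ we put
$$
f_b(x):=f(x)+xb,\qquad M(b):=\coker f_b .
$$

\begin{proposition}\label{prop_small}
Let $0\le i\le n+1$, and let $T$ be a left ideal with $R/T\in\cF_i$. Consider finitely many triples, each of which satisfies:
\begin{itemize}
\item[i.] $\sigma_\fp(N)>(n+2-i)\rk_\fp(R/K)$ for all $\fp\in\cX_{i+1}$;
\item[ii.] for each $\fp\in\cX_i$ there is $b\in T$ such that $f_b$ is onto at $\fp$.
\end{itemize}
Then there is a single $b\in T$ such that $M(b)\in\cF_i$ for all the triples.
\end{proposition}

\begin{proof}
We use descending induction on $i$, the case $i=n+1$ being trivial. Let $i\le n$. By induction, there are $b\in T$ such that $M(b)\in\cF_{i+1}$ for all the triples. Call such a $b$ \emph{minimal} if the sum of the $\ell_i(M(b))$ is as small as possible.

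Let $b$ be minimal, and put $N'=\ker f_b$ for each triple. For $\fp\in\cX_{i+1}$, Lemma \ref{lem_F}(2) gives $\rk_\fp(N/N')=\rk_\fp(R/K)$. So, by \eqref{eq_sigma},
\begin{equation}\label{eq_kernel}
\sigma_\fp(N')>(n+1-i)\rk_\fp(R/K),\qquad\fp\in\cX_{i+1}.
\end{equation}
Let $c\in T$, and let $T'\subset T$ be a left ideal with $R/T'\in\cF_{i+1}$. By \eqref{eq_kernel} and Lemma \ref{lem_local}, the induction hypothesis applies to $T'$ and the triples $(N',K,x\mapsto xc)$. It yields
\begin{equation}\label{eq_cprime}
c'\in c+T'\qquad\text{such that}\qquad R/(K+N'c')\in\cF_{i+1}\quad\text{for all the triples.}
\end{equation}
By Lemma \ref{lem_pencil}, for almost all $t$ the module $M(b+tc')$ is a quotient of $R/(K+N'c')$, and
\begin{equation}\label{eq_drop}
\ell_i\big(M(b+tc')\big)\le\ell_i\big(M(b)\big)-\ell_i\big(\text{image of $N'c'$ in }M(b)\big).
\end{equation}
We use this construction twice.

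\smallskip
\emph{Step 1: there is a minimal $b$ such that all the $f_b$ are onto at every $\fp\in\cX_i$.}
Start from any minimal $b$, and let $\Gamma\subset\cX_i$ be the set of primes at which some $f_b$ is not onto. By Lemma \ref{lem_F}(3), it is finite and disjoint from $\cX_{i+1}$. By ii.\ and Remark \ref{rem_pencil}, there is $c\in T$ such that all the $f_{b+c}$ are onto at every $\fp\in\Gamma$. Take $c'$ as in \eqref{eq_cprime}, with $T'=T\cap\bigcap_{\fp\in\Gamma}\fp$.

By \eqref{eq_drop}, $b+tc'$ is minimal for almost all $t$. For these $t$, the map $f_{b+tc'}$ can fail to be onto at $\fp\in\cX_i$ only if $\rk_\fp(R/(K+N'c'))>0$. This leaves a finite set of primes, independent of $t$. At each of them, $f_{b+tc'}$ is onto for $t=1$ if $\fp\in\Gamma$, and for $t=0$ otherwise. By Remark \ref{rem_pencil}, almost every $b+tc'$ has the required property.

\smallskip
\emph{Step 2: such a $b$ satisfies the conclusion.}
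Suppose that $M(b)\notin\cF_i$ for one of the triples, and consider the corresponding ideal $I=N'R$. By \eqref{eq_kernel} it is contained in no $\fp\in\cX_{i+1}$. So $M(b)/IM(b)\in\cF_i$ by Lemma \ref{lem_F}(4), and the image of $I$ in the cyclic module $M(b)$ is not in $\cF_i$. By Lemma \ref{lem_F}(1) we have $I/IT\in\cF_i$, so the image of $IT=N'T$ is not in $\cF_i$ either. Since $M(b)$ is Noetherian, there is $c\in T$ such that the image of $N'c$ is not in $\cF_i$.

Take $c'$ as in \eqref{eq_cprime}, with $T'=T\cap\ker(R\to M(b))$. Then $N'c'$ and $N'c$ have the same image in $M(b)$, and \eqref{eq_drop} contradicts the minimality of $b$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_lift}}

We show by descending induction on $i$ that there is a column $v\equiv v_0\pmod J$ with $R/N_jv\in\cF_i$ for all $j$. This is trivial for $i=n+1$. Let $i\le n$, let $u$ be a column with this property for $i+1$, and put
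$$
N_j':=\{x\in N_j:xu=0\}.
$$
For $\fp\in\cX_{i+1}$, Lemma \ref{lem_F}(2) gives $\rk_\fp(N_j/N_j')=\rk_\fp(N_ju)=1$. Hence $\sigma_\fp(N_j')\ge1$.

Let $\Gamma$ be the set of $\fp\in\cX_i$ such that $\rk_\fp(R/N_ju)>0$ for some $j$. It is finite and disjoint from $\cX_{i+1}$. By Lemma \ref{lem_local} and Remark \ref{rem_pencil}, there is $v_1\equiv v_0\pmod J$ with $\rk_\fp(R/N_jv_1)=0$ for all $j$ and all $\fp\in\Gamma$. The ideal $J'=J\cap\bigcap_{\fp\in\Gamma}\fp$ satisfies $R/J'\in\cF_{i+1}$, so it is contained in no $\fp\in\cX_{i+1}$. Lemma \ref{lem_generic} then gives $v_2\equiv v_1\pmod{J'}$ such that
\begin{equation}\label{eq_smallK}
\rk_\fp(R/N_j'v_2)<2\eta=\frac1{n+2}\qquad\text{for all $j$ and all }\fp\in\cX_{i+1}.
\end{equation}

Consider the triples $(N_ju,\,N_j'v_2,\,xu\mapsto xv_2)$. Their cokernels are
$$
M(b)=R/N_j(v_2+ub).
$$
We apply Proposition \ref{prop_small} with $T=J$. For $\fp\in\cX_i\setminus\Gamma$ we have $\sigma_\fp(N_ju)=1$. So hypothesis i.\ follows from \eqref{eq_smallK}, and hypothesis ii.\ follows from Lemma \ref{lem_local} when $\fp\notin\Gamma$. When $\fp\in\Gamma$, it holds with $b=0$. We obtain $b\in J$ such that $v=v_2+ub$ completes the induction step.

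For $i=0$, each $M=R/N_jv$ is killed by a power of $J$. On the other hand $JM=M$, because $N_jv+J=R$. Therefore $M=0$. \qed

\section{Splitting the differential modulo $J$}\label{sec_modJ}

We return to the ideal $J$ of Section \ref{subsec_J}, so that $R/J=B=B_0\otimes A$. For $0\le k\le n-1$, set
$$
l_k:=\binom{n-1}k-r_k .
$$
By \eqref{eq_rankV} we have $l_k\ge0$. As $r_k\ge1$, we have $l_0=l_{n-1}=0$.

\begin{proposition}\label{prop_modJ}
There is a matrix $v$ over $B$, with $l_k$ columns, such that $d^{(k)}v$ has a left inverse over $B$.
\end{proposition}

We view matrices over $B$ as polynomial functions of $\xi\in\fa_\bC^*$. In particular $d(\xi)=d(0)+\xi\wedge$. Let
$$
Z(v):=\big\{\xi:\ d^{(k)}(\xi)\,v(\xi)\text{ is not injective on }V_\lambda^{l_k}\text{ for some }\lambda\in\Lambda\big\}.
$$
The simple $B_\bC$-modules are the $V_{\lambda,\xi}$ with $\lambda\in\Lambda$. If $Z(v)$ is empty, the quotient of $B_\bC^{l_k}$ by the rows of $d^{(k)}v$ has no simple quotient, so it is zero. It therefore suffices to find $v$ with $Z(v)=\emptyset$.

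Let $\Sigma$ be the set of $\xi$ such that $H^\bullet(\fg,V_{\lambda,\xi})\ne0$ for some $\lambda$. It is finite by Lemma \ref{lem_finite}. Both $\Sigma$ and $Z(v)$ are algebraic sets stable under complex conjugation.

\subsection{Polynomial substitutions}

\begin{lemma}\label{lem_shear}
Let $0\ne\theta\in\fa^*$, and let $s\in A$ vanish on $\Sigma+\bC\theta$. There is $e\ge1$ with the following property. For every $\beta\in s^eA$ and every $v$, there is $v'$ such that
$$
Z(v')=\Phi^{-1}(Z(v)),\qquad\text{where}\quad\Phi(\xi):=\xi+\beta(\xi)\theta .
$$
\end{lemma}

\begin{proof}
Let $\fk=\ker\theta$. Replacing $\xi$ by $\xi+t\theta$ replaces the map $X$ in \eqref{eq_Dixmier} by $X+t$. If $H^\bullet(\fk,V_{\lambda,\xi})\ne0$, this map is singular for some $t\in\bC$, so $\xi\in\Sigma+\bC\theta$.

Thus the Chevalley--Eilenberg complex $(\ext^\bullet\fk^*\otimes B,d_\fk)$ has an exact fibre at each point where $s\ne0$. It is a bounded complex of finitely generated free right $B$-modules, and $B$ is finite and free over $A$. So it becomes exact, and hence contractible, over $B[1/s]$. Clearing denominators, we find $e$ such that every $\beta\in s^eA$ can be written as $\beta\,\id=d_\fk h+hd_\fk$, with $h$ a matrix over $B$.

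Define $\tau\alpha:=\theta\wedge h(\alpha|_\fk)$ for $\alpha\in\ext^\bullet\fg^*\otimes B$. The product with $\theta$ does not depend on how a form on $\fk$ is extended to $\fg$. Since $\theta$ is closed and vanishes on $\fk$, we have
$$
\tau^2=0,\qquad\theta\wedge\tau=0,\qquad\tau d-d\tau=\beta\,\theta\wedge .
$$
Hence $g=\id+\tau$ is invertible over $B$, and $g(\xi)d(\xi)=d(\Phi(\xi))g(\xi)$. The matrix $v'(\xi):=g(\xi)^{-1}v(\Phi(\xi))$ then satisfies $g(\xi)d(\xi)v'(\xi)=d(\Phi(\xi))v(\Phi(\xi))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_modJ}}

We may assume $l_k\ge1$. We consider the following assertion, in which a set of negative dimension is empty.
\begin{itemize}
\item[$(*_m)$] There are a real linear surjection $\pi\colon\fa_\bC^*\to\bC^m$, a conjugation-stable algebraic set $Z\subset\bC^m$ with $\dim Z\le m-2$ and $Z\cap\pi(\Sigma)=\emptyset$, and a matrix $v$ with $Z(v)\subset\pi^{-1}(Z)$.
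\end{itemize}

We first prove it for $m=\dim\fa$, with $v$ a matrix over $B_0$. By \eqref{eq_rankV}, the rank of $d^{(k)}(\xi)$ on $\ext^k\fg^*\otimes V_\lambda$ is at least $l_k\dim V_\lambda$, because $r_k\ge\rho_k(V_{\lambda,\xi})$. For $\xi\notin\Sigma$ it is at least $(l_k+1)\dim V_\lambda$, because $r_k\ge1$. The non-injective linear maps $\bC^p\to\bC^q$, $1\le p\le q$, form a set of codimension $q-p+1$. So, among the matrices $v$ over $(B_0)_\bC$, the condition $\xi\in Z(v)$ has codimension at least $1$ for $\xi\in\Sigma$, and at least $2$ for $\xi\notin\Sigma$. By a dimension count, all $v$ in a non-empty Zariski open set satisfy $Z(v)\cap\Sigma=\emptyset$ and $\dim Z(v)\le\dim\fa-2$. This open set contains a real point.

Now assume $(*_m)$ with $m\ge2$. The points at infinity of $Z$, and the directions of the lines joining $\pi(\Sigma)$ to $Z$, lie in a subvariety of $\mathbb P^{m-1}$ of dimension at most $m-2$. Choose real linear coordinates $(y,x)\in\bC^{m-1}\times\bC$ such that the direction $(0,1)$ avoids this subvariety. Let $Z'$ and $\Sigma'$ be the projections of $Z$ and $\pi(\Sigma)$ to $\bC^{m-1}$. Then $Z'$ is Zariski closed and disjoint from $\Sigma'$. By the Nullstellensatz there is a polynomial $s(y)$ equal to $1$ on $Z'$ and to $0$ on $\Sigma'$. Averaging with its conjugate, we may take it real.

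Choose $\theta\in\fa^*$ with $\pi(\theta)=(0,1)$. Viewed as an element of $A$, the polynomial $s$ vanishes on $\Sigma+\bC\theta$. Choose $c\in\bR$ such that the hyperplane $x=c$ contains no component of $Z$, and apply Lemma \ref{lem_shear} with $\beta=s(y)^e(c-x)$. If $\xi\in Z(v')$ and $\pi(\xi)=(y,x)$, then
$$
\big(y,\ x+s(y)^e(c-x)\big)\in Z .
$$
This forces $y\in Z'$, so $s(y)=1$ and $(y,c)\in Z$. The set $\{y:(y,c)\in Z\}$ has dimension at most $m-3$ and does not meet $\Sigma'$. This proves $(*_{m-1})$.

We eventually reach $m\le1$, and then $Z(v)=\emptyset$. \qed

\section{The minimal complex and the Rumin complex}\label{sec_main}

\subsection{Splitting off the acyclic part}

\begin{lemma}\label{lem_split}
For $0\le k\le n-1$, there are matrices $v_k$ and $\phi_k$ over $R$ such that $\phi_kd^{(k)}v_k$ is the identity matrix of size $l_k$.
\end{lemma}

\begin{proof}
Lift the matrix of Proposition \ref{prop_modJ} to a matrix $v$ over $R$. The map $N^{(k)}\to R^{l_k}$, $x\mapsto xv$, is onto modulo $J$. We make it onto by changing the columns of $v$, one at a time, within their classes modulo $J$.

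Suppose that the first $j<l_k$ columns define a surjection $N^{(k)}\to R^j$. Let $N$ be its kernel and let $w$ be the next column. By Lemma \ref{lem_rows} and \eqref{eq_sigma},
$$
\sigma_\fp(N)\ge\binom{n-1}k-j\ge r_k+1\ge2\qquad\text{for all }\fp\not\supset J .
$$
There is $x\in N^{(k)}$ with $xw\equiv1\pmod J$ whose image in $R^j$ has entries in $J$. Subtracting an element of $JN^{(k)}$, we may assume that $x\in N$. Thus $Nw+J=R$. By Proposition \ref{prop_lift} we can change $w$ so that $Nw=R$, and then the first $j+1$ columns define a surjection.
\end{proof}

The next lemma will ensure that the remaining summand consists of free modules. It uses two published results.
\begin{itemize}
\item For $\bK=\bR,\bC$ or $\bH$, a finitely generated projective $\bK[x_1,\dots,x_a]$-module of rank at least two is free. For fields this is the Quillen--Suslin theorem \cite{Qui,Sus76}. Suslin proved it for division algebras of finite dimension over their centre in \cite{Sus78}.
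\item We have $K_1(B_0[x_1,\dots,x_a])=K_1(B_0)$, since $B_0$ is semisimple \cite{BHS}.
\end{itemize}
When $\fg$ is solvable, $B_0=\bR$ and only the case $\bK=\bR$ occurs.

\begin{lemma}\label{lem_free}
Let $U$ be a left-invertible $p\times l$ matrix over $R$, with $p\ge l+2$. Then the right module $\coker U$ is free of rank $p-l$.
\end{lemma}

\begin{proof}
The ring $B$ is a product of matrix rings over rings $\bK[x_1,\dots,x_a]$. By Morita equivalence and the first result above, $\coker U$ becomes free of rank $p-l$ over $B$. So $U$ modulo $J$ consists of the first $l$ columns of some $g\in GL_p(B)$. Multiplying the last column by a unit of $B_0$, we make the class of $g$ in $K_1(B)$ trivial. Replace $U$ and $g$ by $\id\oplus U$ and $\id\oplus g$, with a large identity block; this does not change the cokernel. Now $g$ is a product of elementary matrices, so it lifts to an invertible matrix over $R$. Multiplying by the inverse of the lift, we may assume that
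$$
U\equiv(e_1,\dots,e_l)\pmod J,
$$
where the $e_j$ are the standard columns.

We continue by induction on $l$, the case $l=0$ being trivial. Let $u$ be the first column of $U$, and choose a row $\phi$ with $\phi u=1$. By \eqref{eq_sigma}, the modules $N_1=\{x:xu=0\}$ and $N_2=\{x:xe_1=0\}$ satisfy $\sigma_\fp(N_j)\ge p-1\ge2$. They contain the rows $e_2^t-(e_2^tu)\phi$ and $e_2^t$ respectively, so $N_je_2+J=R$. Proposition \ref{prop_lift} gives $w\equiv e_2$ with $N_1w=N_2w=R$. Thus $(u,w)$ and $(e_1,w)$ are both left-invertible.

Let $\Psi$ be a left inverse of $(u,w)$, and let $\Psi_0=(e_1,e_2)^t$. Then $\Psi_0+(\id-\Psi_0(u,w))\Psi$ is a left inverse congruent to $\Psi_0$. Call its rows $\psi_1$ and $\psi_2$. The matrix
$$
\id+(w-u)(\psi_1-\psi_2)
$$
is an involution which exchanges $u$ and $w$. Modulo $J$ it is the transposition of $e_1$ and $e_2$. Composing it with the analogous involution for $(e_1,w)$, we obtain an invertible matrix, congruent to $\id$, which sends $u$ to $e_1$.

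We may therefore assume $u=e_1$. Deleting the first row and the first column of $U$ preserves the cokernel, the left-invertibility and the congruence, and it lowers $l$ by one.
\end{proof}

\subsection{The minimal complex}

We can now prove the main result of the paper.

\begin{theorem}\label{thm_main}
Let $G$ be a real Lie group of dimension $n\ge1$, and let $r_k$ be given by \eqref{eq_rk}.
\begin{enumerate}
\item There is an invertible degree-preserving operator $L$ such that
$$
L^{-1}dL=D\oplus C,
$$
where $C$ is an acyclic complex of constant matrices, and $D$ is a model of rank $r_{k-1}+r_k$ in degree $k$.
\item The ranks of any model satisfy $c_k-c_{k-1}+\dots+(-1)^kc_0\ge r_k$ for $0\le k\le n$. In particular $c_k\ge r_{k-1}+r_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We view $d$ as a complex of free right $R$-modules. Put $l_{-1}=l_n=0$, and let $\cT^k=R^{l_{k-1}}\oplus R^{l_k}$, with differential $C(x,y)=(y,0)$. With the matrices of Lemma \ref{lem_split}, the formulae
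$$
U(x,y):=d^{(k-1)}v_{k-1}x+v_ky,\qquad\pi(\alpha):=\big(\phi_{k-1}\alpha,\ \phi_kd^{(k)}\alpha\big)
$$
define chain maps from $\cT$ to $\ext^\bullet\fg^*\otimes R$ and back. The composition $\pi U(x,y)=(x+\phi_{k-1}v_ky,\,y)$ is invertible. Hence $\ext^\bullet\fg^*\otimes R$ is the direct sum of the subcomplexes $U\cT\cong\cT$ and $\ker\pi\cong\coker U$.

In degree $k$, the number of rows of $U$ exceeds its number of columns by
$$
\binom nk-l_{k-1}-l_k=r_{k-1}+r_k .
$$
For $0<k<n$ this is at least $2$, so $\ker\pi$ is free by Lemma \ref{lem_free}. For $k=0$ and $k=n$ we have $\cT^k=0$, and $\ker\pi=R$. Bases of $\ker\pi$, together with the columns of $U$, form the matrix $L$. As $C$ is contractible, $D$ is a model.

(2) Let $D$ be a model. We have $s_n=0$, since the Euler characteristic of $\ext^\bullet\fg^*$ vanishes. Let $k<n$. By \eqref{eq_rankV} we have $s_k\ge\rho_k(V)$ for all $V$, so it remains to show that $s_k\ge1$.

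By \eqref{eq_Cartan}, the complex $d$ is contractible over the skew field of fractions of $\RC$. So is $D$, and $s_k$ is therefore the rank of $D^{(k)}$ over this skew field. Suppose that $D^{(k)}=0$. We have $H^j(\fg,R)=0$ for $j<n$, because the graded complex associated with $\ext^\bullet\fg^*\otimes R$ is the Koszul complex of the symmetric algebra of $\fg$. So the complex of right modules $0\to R^{c_0}\to\dots\to R^{c_k}\to0$ is exact, and hence contractible. Taking constant terms gives $H^0(\fg)=0$, which is absurd.
\end{proof}

\subsection{The groups which admit a Rumin complex}

On homogeneous groups, assertion (a) below is the decomposition obtained in \cite[Section 4]{FT1}, once the acyclic part has been conjugated to $d_0$.

\begin{theorem}\label{thm_Rumin}
Let $G$ be a real Lie group of dimension $n\geq1$, with any scalar product on $\fg$. The following are equivalent.
\begin{itemize}
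\item[(a)] There is an invertible degree-preserving operator $L$ on $\Omega^\bullet G$, equal to the identity on left-invariant forms, such that
$$
L^{-1}dL=D+d_0\qquad\text{with}\qquad D=\Pi_0D\Pi_0 .
$$
\item[(b)] There is a model whose ranks are the Betti numbers $b_0,\dots,b_n$ of $\fg$.
\item[(c)] For $0\le k\le n-1$, we have $\rho_k(\bC)\ge1$, and $\rho_k(\bC)\ge\rho_k(V)$ for every irreducible finite-dimensional complex representation $V$.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) holds, then $(E_0^\bullet,D)$ is a model, which gives (b). Theorem \ref{thm_main}(2) shows that (b) implies (c).

Assume (c). Then $r_k=\rho_k(\bC)$, so the model $D$ of Theorem \ref{thm_main}(1) has ranks $b_k$. Its constant term computes $H^\bullet(\fg)$ and must therefore vanish. The constant complexes $C$ and $(F_0,d_0)$ are acyclic with the same ranks, so they are isomorphic. After a constant change of basis, we thus have $L^{-1}dL=D+d_0$ with $D=\Pi_0D\Pi_0$.

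It remains to normalise the constant term $L_0$ of $L$. It commutes with $d_0$. Its block $E_0\to E_0$ is the map induced in cohomology, so it is invertible. Block elimination gives
$$
L_0=(\id+\gamma)\,\Delta\,(\id+\beta),
$$
where $\Delta$ is block-diagonal, $\beta\colon F_0\to E_0$ and $\gamma\colon E_0\to F_0$ are extended by zero, and all three commute with $d_0$. Put
$$
D':=\Delta D\Delta^{-1},\qquad\tilde\beta:=\beta+D\beta d_0^{-1},\qquad\tilde\gamma:=\gamma+d_0^{-1}\gamma D' .
$$
The operators $\tilde\beta$ and $\tilde\gamma$ have square zero, and their constant terms are $\beta$ and $\gamma$. From $\beta d_0=0$ and $d_0\gamma=0$ we get $\beta=\beta d_0^{-1}d_0$ and $\gamma=d_0d_0^{-1}\gamma$. It follows that $\tilde\beta$ commutes with $D+d_0$, and that $\tilde\gamma$ commutes with $D'+d_0$. Hence
$$
L':=L\,(\id+\tilde\beta)^{-1}\Delta^{-1}(\id+\tilde\gamma)^{-1}
$$
has constant term $\id$ and conjugates $d$ to $D'+d_0$.
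\end{proof}

\begin{corollary}\label{cor_nilpotent}
Every nilpotent Lie group satisfies the conditions of Theorem \ref{thm_Rumin}.
\end{corollary}

\begin{proof}
The irreducible $V$ are characters, and each $\cL_X$ is nilpotent. By \eqref{eq_Cartan}, a non-trivial character has no cohomology, so $\rho_k(V)=0$.

We prove that $\rho_k(\bC)\ge1$ for $0\le k<n$ by induction on $n$, as in \cite{Dix55}. These inequalities imply $b_k\geq 1$ for $0\le k\le n$. Let $\fk$ be an ideal of codimension one. By induction, or trivially if $n=1$, we have $H^k(\fk)\neq0$ for $0\le k\le n-1$. As $X$ acts nilpotently on this space, \eqref{eq_rhoker} gives $\rho_k(\bC)\ge1$.
\end{proof}

\begin{remark}
Under these conditions, the spectral description of \cite{FT1} survives if $d_0^t$ is replaced by the operator $\delta:=Ld_0^tL^{-1}$, which agrees with it on left-invariant forms. Indeed, with $\Box_0=d_0d_0^t+d_0^td_0$, we have $\Box:=d\delta+\delta d=L\Box_0L^{-1}$. For small $\varepsilon>0$,
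$$
P:=\frac1{2\pi i}\oint_{|z|=\varepsilon}(z-\Box)^{-1}dz=L\Pi_0L^{-1}
$$
is a differential projection onto a subcomplex isomorphic to $(E_0^\bullet,D)$. Moreover $\id-P=dh+hd$, with $h=Ld_0^{-1}L^{-1}$.
\end{remark}

\section{Some explicit examples}

\subsection{The Engel group with a non-adapted scalar product}\label{subsec_Engel}

Take an orthonormal basis of the Engel algebra in which the non-zero brackets are
$$
[X_1,X_2]=X_3+X_4,\qquad[X_1,X_3]=X_4 .
$$
Writing $\theta^{ij}=\theta^i\wedge\theta^j$, we have $d_0\theta^3=-\theta^{12}$ and $d_0\theta^4=-\theta^{12}-\theta^{13}$. The lower central series gives $\theta^1,\dots,\theta^4$ the weights $1,1,2,3$. The form $\theta^{13}$ has weight $3$, whereas $d_0^{-1}\theta^{13}=\theta^3-\theta^4$ has a component of weight $2$.

Let $x_1$ be a function with $dx_1=\theta^1$. Then
$$
\alpha:=e^{-x_1}(\theta^3-\theta^4)\qquad\text{satisfies}\qquad d\alpha=e^{-x_1}\theta^{14}.
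$$
Thus $\alpha$ lies both in $\IM d_0^t$ and in $\ker d_0^t\cap\ker(d_0^td)$. Rumin's projection onto $\ker d_0^t\cap\ker(d_0^td)$ along $\IM d_0^t+\IM(dd_0^t)$ therefore does not exist for this scalar product. Corollary \ref{cor_nilpotent} applies to it nonetheless.

\subsection{A family of solvable groups}

Let $\fg=\bR X\ltimes\bR^m$, where $X$ acts diagonally with real eigenvalues $\mu_1,\dots,\mu_m$. By \eqref{eq_rhoker}, $r_k$ is the largest number of $k$-element subsets $I\subset\{1,\dots,m\}$ which have the same sum $\sum_{j\in I}\mu_j$. A Rumin complex exists exactly when $0$ is a most frequent sum for every $k$.

For $\mu=(1,0,-1)$ there is one, with ranks $1,2,2,2,1$. For $\mu=(1,1,0,-1,-1)$ there is none, although $\rho_k(\bC)\ge1$ for all $k<n$. So the non-trivial representations cannot be omitted from Theorem \ref{thm_Rumin}(c). For $\mu=(1,\dots,1)$, the de Rham complex is already minimal.

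\subsection{Reductive groups}

If $\fg$ is reductive, the non-trivial irreducible representations have no cohomology, by Whitehead's theorem and \eqref{eq_Cartan}. Moreover $\sum_k\rho_k(\bC)t^k$ is the Poincar\'e polynomial of $\fg$ divided by $1+t$. Theorem \ref{thm_main} gives the following ranks.
$$
\begin{array}{c|c|c}
G&\sum_k\rho_k(\bC)t^k&\text{minimal ranks}\\[2pt]\hline
SU(2)&1-t+t^2&1,2,2,1\\
SU(3)&(1-t+t^2)(1+t^5)&1,2,2,2,2,2,2,2,1\\
SU(2)\times\bR^3&(1+t^3)(1+t)^2&1,3,3,2,3,3,1
\end{array}
$$
The first line has the ranks of Rumin's contact complex on the $3$-sphere. A semisimple group never satisfies Theorem \ref{thm_Rumin}(c), because $\rho_1(\bC)=-1$. The group in the last line does satisfy it, and so carries a Rumin complex without being solvable.

\end{document}
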